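\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{CLAIM}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}

\begin{document}

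\title{Nonsmoothable Gorenstein schemes of degree $138$ on $\mathbb{A}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least degree of a nonsmoothable finite Gorenstein subscheme of
$\mathbb{A}^4$ is unknown. The best upper bound has been $140$, which comes
from Iarrobino's compressed algebras. We lower it to $138$, in every
characteristic, by exhibiting a $558$-dimensional family of Gorenstein schemes
supported at fourfold points of hypersurfaces. We do not determine the least
degree itself. We also show, in characteristic other than two, that the tangent
space to the Hilbert scheme at a Gorenstein subscheme of $\mathbb{A}^4$ of degree
$d$ has dimension at least $4d$. So the small tangent space test, which works on
$\mathbb{A}^6$, never applies here.
\end{abstract}

\section{Introduction}

Fix a four-dimensional vector space $V$ over an algebraically closed field
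$\kk$ and regard it as the affine space $\mathbb{A}^4$.

Inside the Hilbert scheme of $d$ points on $V$, the Gorenstein subschemes form
an open subset, which we call $\HH_d$. The reduced subschemes form an
irreducible open subset of $\HH_d$ of dimension $4d$. Its closure $\HH_d^{sm}$
is an irreducible component, and its points are the \emph{smoothable} schemes.
Thus $\HH_d$ is reducible exactly when there is a nonsmoothable Gorenstein
subscheme of degree $d$. By the work of Buczy\'nska and Buczy\'nski~\cite{BB},
such schemes decide whether catalecticant minors cut out the secant varieties
of high degree Veronese embeddings.

We recall what is known in characteristic zero. Finite Gorenstein subschemes of
$\mathbb{A}^3$ are smoothable~\cite{Kleppe}. On $\mathbb{A}^n$ with $n\geq 6$
the first nonsmoothable ones appear in degree $14$, see~\cite{IE, CJN}. In the
two remaining dimensions there is a wide gap. All Gorenstein schemes of degree
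at most $14$ are smoothable there~\cite{CJN}. The smallest known nonsmoothable
ones have degree $42$ on $\mathbb{A}^5$ and degree $140$ on $\mathbb{A}^4$.
Both are found by counting the parameters of Iarrobino's compressed
algebras~\cite{Iar84}, see~\cite[Section~6]{BB}. Finding the least $d$ for which
$\HH_d$ is reducible is Problem~VI of Jelisiejew's list~\cite{JelProblems},
whose 2026 version records the bounds $15\leq d\leq 140$.

In this paper we improve the upper bound. This falls short of solving the
problem, since we do not improve the lower bound.

\bigskip

Consider the sequence
\[
    H = (1,\,4,\,10,\,20,\,34,\,34,\,20,\,10,\,4,\,1),
\]
whose sum is $138$. Let $\LL\subset\HH_{138}$ be the set of schemes which are
supported at one point and whose local algebra has Hilbert function $H$. Let
$\LL^0\subset \LL$ consist of the schemes supported at the origin, and let
$\LL^{gr}\subset\LL^0$ consist of those with a homogeneous ideal. These sets
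are constructible, and by their dimensions we mean the dimensions of their
closures.

\begin{thm}[a large family in degree $138$]\label{thm:main}
    Over any algebraically closed field the following hold.
    \begin{enumerate}
        \item\label{it:dim} The locus $\LL$ is irreducible of dimension
            $558 = 4\cdot 138 + 6$.
        \item\label{it:gr} The locus $\LL^{gr}$ is irreducible of dimension
            $197$. Passing to the associated graded algebra maps $\LL^0$ onto
            $\LL^{gr}$, with irreducible fibres of dimension $357$.
        \item\label{it:nonsm} The smoothable schemes have codimension at least
            $7$ in $\LL$. In particular a general member of $\LL$ is not
            smoothable.
        \item\label{it:red} For every $d\geq 138$ we have
            $\dim \HH_d\geq 4d+6$, so $\HH_d$ is reducible.
    \end{enumerate}
\end{thm}

The idea is to move slightly away from the compressed case. The schemes of
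degree $140$ are apolar to general polynomials of degree nine, and they form a
family of dimension $579 = 4\cdot 140+19$. We require in addition that the
polynomial be annihilated by an operator of order four. This costs $21$
parameters. It also lowers the degree by two, and hence the dimension of the
smoothable component by $8$. A surplus of $6$ remains.

The parameter count is Iarrobino's method. On $\mathbb{A}^3$ he also found
his smallest example, of degree $78$, by leaving the most obvious family,
see~\cite[Example~4.3]{Iar84}. Graded algebras which are as large as possible
subject to lying on a complete intersection were studied by Migliore,
Mir\'o-Roig and Nagel~\cite{MMN} under the name \emph{relatively compressed}.
Our algebras are nonhomogeneous versions of these, and the nonhomogeneous terms
supply most of the parameters.

Theorem~\ref{thm:main} extends the range $r\geq 140$ obtained in~\cite{BB} for
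secant varieties of $\mathbb{P}^4$. Recall that the $r$-th \emph{cactus variety}
of a projective variety is the closure of the union of the linear spans of its
finite subschemes of degree at most $r$.

\begin{cor}\label{cor:secant}
    Let $\kk=\mathbb{C}$, let $r\geq 138$ and let $D\geq 2r-1$. Then the $r$-th
    secant variety of the $D$-th Veronese embedding of $\mathbb{P}^4$ is
    strictly smaller than its $r$-th cactus variety. In particular the
    catalecticant minors of size $r+1$ do not define it, even set-theoretically.
\end{cor}

On $\mathbb{A}^6$ the examples of degree $14$ are detected in a different way:
the tangent space to the Hilbert scheme is too small for a point of the
smoothable component~\cite{IE}. One might hope to lower the bound on
$\mathbb{A}^4$ substantially by the same test. This is impossible, by the
argument that Walker~\cite{Walker} used for the total rank conjecture.

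\begin{prop}\label{prop:tangent}
    Suppose that $\operatorname{char}\kk\neq 2$. The tangent space to $\HH_d$ has
    dimension at least $4d$ at every point. Hence every generically reduced
    component of $\HH_d$ has dimension at least $4d$.
\end{prop}

Section~\ref{sec:prelims} collects the facts on inverse systems which we need.
In Section~\ref{sec:analysis} we prove three Claims and deduce
Theorem~\ref{thm:main} from them. The other two statements are proved at the
end. No computer calculations are used.

\section{Preliminaries on Gorenstein algebras}\label{sec:prelims}

Put $S=\Sym V^*$ and let $\mm\subset S$ be the ideal of the origin. We write
$S_j$ for the space of forms of degree $j$ and $\sigma_j$ for the degree $j$
part of $\sigma\in S$. The following dimensions will be used throughout:
\[
\begin{array}{c|ccccc}
    j & 3 & 4 & 5 & 8 & 9\\ \hline
    \dim S_j & 20 & 35 & 56 & 165 & 220\\
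    \dim S/\mm^{j+1} & 35 & 70 & 126 & 495 & 715
\end{array}
\]

Let $I\subset S$ be an $\mm$-primary ideal and let $A=S/I$, with maximal ideal
$\nn$. Then $\gr A=\bigoplus_i \nn^i/\nn^{i+1}$ is the quotient of $S$ by the
ideal of lowest degree forms of elements of $I$. The \emph{Hilbert function} of
$A$ is $H_A(i)=\dim \nn^i/\nn^{i+1}$. If $A$ is Gorenstein, then
$\dim(0:J)=\dim A/J$ for every ideal $J\subset A$.

\subsection{Inverse systems}

Let $P=\bigoplus_j P_j$, where $P_j=S_j^*$. We call the elements of $P$
polynomials and view them as functionals on $S$, so that
$P_{\leq j}=(S/\mm^{j+1})^*$. The ring $S$ acts on $P$ by \emph{contraction},
\[
    (\sigma\hook F)(\tau)=F(\sigma\tau).
\]
For $F\in P$ let $\Ann(F)\subset S$ be its annihilator and let
$\Apolar(F)=S/\Ann(F)$. As an $S$-module this algebra is isomorphic to
$S\hook F$. We use the following classical theorem,
see~\cite[Section~21.2]{Eisenbud}.

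\begin{thm}[Macaulay]\label{thm:macaulay}
    The ideals $\Ann(F)$, for $0\neq F\in P$, are exactly the $\mm$-primary
    ideals $I$ such that $S/I$ is Gorenstein. If $I=\Ann(F)$, then $S\hook F$
    is the space of all functionals vanishing on $I$.
\end{thm}

It follows that $\Ann(G)=\Ann(F)$ if and only if $G$ generates the module
$S\hook F$. Such $G$ form the complement of the hyperplane $\mm\hook F$ in
$S\hook F$. The degree of $F$ is the largest $j$ with $H_{\Apolar(F)}(j)\neq 0$.

The next lemma is also well known, see~\cite[Chapter~1]{Iar94}. We give the
proof because we need the statement at the level of quotients of $S$.

\begin{lem}\label{lem:top}
    Let $F\in P$ have degree $j$ and top degree form $F_j$. Put $A=\Apolar(F)$.
    \begin{enumerate}
        \item The algebra $\Apolar(F_j)$ is a quotient of $\gr A$.
        \item If $H_A(i)=H_A(j-i)$ for all $i$, then $\gr A=\Apolar(F_j)$ as
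            quotients of $S$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Suppose that $\sigma\hook F=0$ and that $\sigma_i$ is the lowest degree form
    of $\sigma$. Then $\sigma_i\hook F_j$ is the part of degree $j-i$ of
    $\sigma\hook F$, so it vanishes. This proves Point~1.

    For Point~2, let $0\leq i\leq j$. We have $\nn^{i+1}\subset(0:\nn^{j-i})$.
    The two ideals are equal, because
    \[
        \dim (0:\nn^{j-i})=\sum_{l<j-i}H_A(l)=\sum_{l>i}H_A(l)=\dim \nn^{i+1}.
    \]
    If $\tau\in S_i$ annihilates $F_j$, then $\tau\hook F$ has degree less than
    $j-i$, so it is annihilated by $\mm^{j-i}$. Hence the class of $\tau$ in $A$
    lies in $(0:\nn^{j-i})=\nn^{i+1}$, which means that $\tau$ vanishes in
    $\gr A$. In degrees above $j$ both algebras are zero.
\end{proof}

\subsection{Inverse systems in families}

To map a space of polynomials to the Hilbert scheme we use the following
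special case of~\cite[Proposition~2.12]{JelVSP}.

\begin{lem}\label{lem:family}
    Let $U$ be a variety and let $u\mapsto F_u$ be a morphism $U\to P_{\leq j}$.
    Suppose that $\dim S\hook F_u=d>0$ for all $u$. Then
    $u\mapsto \Spec\Apolar(F_u)$ is a morphism $U\to\HH_d$.
\end{lem}

\begin{proof}
    Contraction with $F$ is a map of vector bundles
    $\OO_U\otimes S/\mm^{j+1}\to\OO_U\otimes P_{\leq j}$ of constant rank $d$.
    Since $U$ is reduced, its kernel is a subbundle, whose fibre at $u$ is
    $\Ann(F_u)/\mm^{j+1}$. The kernel is also an ideal. The quotient by it is a
    locally free $\OO_U$-algebra of rank $d$ with the required fibres.
\end{proof}

\section{Analysis of the locus $\LL$}\label{sec:analysis}

We parametrize $\LL^0$ by pairs consisting of a hypersurface and a polynomial
apolar to it. Fixing the hypersurface first makes the condition on the
polynomial linear.

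\paragraph{We begin by showing that $\LL$ is not empty.}

\begin{claim}\label{claim:exists}
    There is a form $F\in P_9$ such that $\Apolar(F)$ has Hilbert function $H$.
\end{claim}

\begin{proof}
    For $v_1,\dots,v_{34}\in V$ let $\ev_i\colon S_i\to\kk^{34}$ be the
    evaluation map. Since $\kk$ is infinite, the evaluations at points of $V$
    span $S_i^*$. As $\dim S_3=20\leq 34\leq 35=\dim S_4$, the injectivity of
    $\ev_3$ and the surjectivity of $\ev_4$ are nonempty open conditions on
    $V^{34}$. Choose points satisfying both, and a linear form which vanishes at
    none of them. Multiplying by powers of this form shows that $\ev_i$ is
    injective for $i\leq 3$ and surjective for $i\geq 4$.

    Define $F\in P_9$ by $F(\tau)=\sum_l \tau(v_l)$. The value at $i$ of the
    Hilbert function of $\Apolar(F)$ is the rank of the pairing
    \[
        S_i\times S_{9-i}\to\kk,\qquad
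        (\sigma,\tau)\mapsto\sum_l\sigma(v_l)\,\tau(v_l).
    \]
    For $i\leq 4$ the map $\ev_{9-i}$ is surjective, so this rank equals the
    rank of $\ev_i$. These ranks are $1,4,10,20,34$. The remaining values follow
    by symmetry.
\end{proof}

\paragraph{Now we construct the parameter space.}

\begin{construction}\label{con:U}
    Let
    \[
        B=\{\sigma\in\mm^4/\mm^{10}\ |\ \sigma_4\neq 0\}.
    \]
    This is an open subset of a vector space of dimension $715-35=680$. For
    $\sigma\in B$, multiplication by $\sigma$ is a well defined map
    $S/\mm^6\to S/\mm^{10}$. It is injective, because the lowest degree form of
    a product is the product of the lowest degree forms. Its image is the ideal
    generated by $\sigma$, which therefore has dimension $126$.

    A polynomial $F\in P_{\leq 9}$ satisfies $\sigma\hook F=0$ exactly when it
    vanishes on this ideal. Hence
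    \[
        E=\{(\sigma,F)\in B\times P_{\leq 9}\ |\ \sigma\hook F=0\}
    \]
    is a vector bundle over $B$ of rank $715-126=589$.

    Let $U\subset E$ be the set of pairs such that, for every $i$, the map
    $S_i\to P_{9-i}$ given by $\tau\mapsto\tau\hook F_9$ has rank at least
    $H(i)$. It is open. It is also nonempty: the form of
    Claim~\ref{claim:exists} is annihilated by a nonzero quartic, since
    $H(4)<35$. Thus $U$ is an irreducible variety and
    \begin{equation}\label{eq:dimU}
        \dim U=680+589=1269.
    \end{equation}
\end{construction}

\begin{claim}\label{claim:degree}
    For every $(\sigma,F)\in U$ the algebra $\Apolar(F)$ has Hilbert function
    $H$ and its associated graded algebra is $\Apolar(F_9)$.
\end{claim}

\begin{proof}
    Put $C=S/(\mm^5+(\sigma))$. Since $\sigma$ has order exactly four, we have
    $\dim C=70-1=69$. We bound the two pieces of the filtration
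    $\mm^5\hook F\subset S\hook F$.

    The quotient $(S\hook F)/(\mm^5\hook F)$ is a cyclic module annihilated by
    $\mm^5$ and by $\sigma$. So it is a quotient of $C$. The elements of
    $\mm^5\hook F$ have degree at most four and are annihilated by $\sigma$. So
    they are functionals on $C$. Consequently
    \[
        \dim\Apolar(F)\leq 69+69=138.
    \]

    On the other hand, $\Apolar(F_9)$ is a quotient of $\gr\Apolar(F)$ by
    Lemma~\ref{lem:top}. By the definition of $U$, its Hilbert function is at
    least $H$ in every degree, and the sum of $H$ is $138$. Therefore all these
    inequalities are equalities.
\end{proof}

By Claim~\ref{claim:degree} and Lemma~\ref{lem:family} we obtain a morphism
\[
    \varphi\colon U\to\HH_{138},\qquad
    \varphi(\sigma,F)=\Spec\Apolar(F),
\]
whose image is contained in $\LL^0$.

\paragraph{It remains to find the fibres of $\varphi$.}

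\begin{claim}\label{claim:fibres}
    The image of $\varphi$ is $\LL^0$, and the fibre over each point of $\LL^0$
    has dimension $715$.
\end{claim}

\begin{proof}
    Let $I$ be the ideal of a point of $\LL^0$. From the Hilbert function we see
    that $\mm^{10}\subset I\subset\mm^4$ and $I\not\subset\mm^5$. Therefore
    \[
        B_I=\{\sigma\in I/\mm^{10}\ |\ \sigma_4\neq 0\}
    \]
    is a subset of $B$, and it is a nonempty open subset of a vector space of
    dimension $715-138=577$. By Theorem~\ref{thm:macaulay}, the set
    \[
        G_I=\{F\in P\ |\ \Ann(F)=I\}
    \]
    is a nonempty open subset of a vector space of dimension $138$.

    Each $F\in G_I$ has degree nine. Since $H$ is symmetric,
    Lemma~\ref{lem:top} shows that $\Apolar(F_9)$ has Hilbert function $H$. So
    $B_I\times G_I$ is contained in $U$. It is then the whole fibre of $\varphi$
    over $\Spec S/I$, and its dimension is $577+138=715$.
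\end{proof}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    \ref{it:dim}.~By~\eqref{eq:dimU} and Claim~\ref{claim:fibres}, the set
    $\LL^0$ is irreducible of dimension $1269-715=554$. Translation gives a
    bijection $V\times\LL^0\to\LL$, induced by a morphism. Hence $\LL$ is
    irreducible of dimension $558$.

    \ref{it:gr}.~Let $U^{gr}\subset U$ consist of the pairs with $\sigma\in S_4$
    and $F\in P_9$. It is a nonempty open subset of a vector bundle of rank
    $220-56=164$ over $S_4\setminus\{0\}$, so it is irreducible of dimension
    $199$. By Lemma~\ref{lem:top} its image under $\varphi$ is $\LL^{gr}$. A
    point of $\LL^{gr}$ determines both $\sigma$ and $F$ up to scalars. Thus
    $\LL^{gr}$ is irreducible of dimension $197$.

    Consider the retraction $\rho\colon U\to U^{gr}$ given by
    $\rho(\sigma,F)=(\sigma_4,F_9)$. By Claim~\ref{claim:degree} it induces the
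    passage to the associated graded algebra. Fix $\sigma\in B$. The natural map
    \[
        S_9/\sigma_4S_5\to S/((\sigma)+\mm^{10})
    \]
    is injective, since a multiple of $\sigma$ of order at least nine is
    congruent modulo $\mm^{10}$ to an element of $\sigma_4S_5$. Dually, each form
    of degree nine annihilated by $\sigma_4$ is the top form of a polynomial
    annihilated by $\sigma$. So every fibre of $\rho$ is an affine bundle of rank
    $589-164=425$ over an affine space of dimension $680-35=645$.

    The set of schemes in $\LL^0$ with a given associated graded algebra is the
    image of one such fibre, so it is irreducible. Its full preimage in $U$ is a
    two-parameter family of fibres of $\rho$. Hence its dimension is
    $425+645+2-715=357$.

    \ref{it:nonsm}.~The component $\HH_{138}^{sm}$ is irreducible of dimension
    $552$ and its general point is a reduced scheme. No point of $\LL$ is a
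    reduced scheme. Hence $\dim(\LL\cap\HH_{138}^{sm})\leq 551=\dim\LL-7$.

    \ref{it:red}.~Take the disjoint unions of a scheme from $\LL$ with $d-138$
    distinct reduced points. They are Gorenstein and form a family of dimension
    $558+4(d-138)=4d+6$. This exceeds $\dim\HH_d^{sm}=4d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:secant}]
    We use~\cite[Theorem~1.4]{BB}. It says that if the $r$-th secant and cactus
    varieties of the $D$-th Veronese embedding of a projective variety $X$ agree
    for some $D\geq 2r-1$, then every finite Gorenstein subscheme of $X$ of
    degree at most $r$ is smoothable in $X$. The Hilbert scheme of points on
    $\mathbb{A}^4$ is open in that of $\mathbb{P}^4$. So a general member of
    $\LL$ is not smoothable in $\mathbb{P}^4$, and the two varieties differ. The
    catalecticant minors of size $r+1$ vanish on the cactus
    variety~\cite[Section~3]{BB}, which gives the last assertion.
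\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
    The degree and the dimension of the tangent space are both additive over the
    points of the support. So we may take a Gorenstein algebra $A=R/I$ of length
    $d$, where $R$ is the local ring of a point of $V$. The tangent space is
    $\Hom_A(I/I^2,A)=\Ext^1_R(A,A)$. Let $t$ be its dimension and let $t_i$ be the
    length of $\Tor_i^R(A,A)$.

    We have $t_0=d$. Since $A$ is self-injective, $\Tor_1^R(A,A)=I/I^2$ has length
    $t_1=t$. The minimal free resolution $K$ of $A$ has length four and is
    self-dual, so $\Tor_{4-i}^R(A,A)\simeq\Ext^i_R(A,A)$. Thus $t_4=d$ and
    $t_3=t$. The alternating sum of the ranks of the $K_i$ is zero, hence so is
    the alternating sum of the $t_i$. Therefore $t_2=2t-2d$ and
    \[
        t_0+t_1+t_2+t_3+t_4=4t.
    \]

    As $2$ is invertible, the complex $K\otimes K$ is the direct sum of its
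    symmetric part $S^2K$ and its alternating part $\Lambda^2K$. Write $\chi$ for
    the alternating sum of the lengths of homology. For a bounded complex $K$ of
    finite free modules with finite length homology, over a regular local ring of
    dimension $n$ in which $2$ is invertible, the theorem of Gillet and Soul\'e
    states that
    \[
        \chi(S^2K)-\chi(\Lambda^2K)=2^n\chi(K),
    \]
    see~\cite{GS} and~\cite{Walker}. In our case the right hand side is $16d$.
    The left hand side is at most the total length of the homology of
    $K\otimes K$, which is $4t$. Hence $t\geq 4d$.

    A generically reduced component has a smooth point lying on no other
    component. There its dimension equals that of the tangent space.
\end{proof}

We end with two remarks, which are not used in the proofs.

\begin{remark}
    The construction does not give a further improvement when repeated. With two
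    operators of order four, having coprime lowest degree forms, the degree drops
    to $136$. The same count then gives a family of dimension $538$, whereas
    $4\cdot 136=544$. In five variables, one operator of order two imposed on
    polynomials of degree five gives schemes of degree $40$. They form a family of
    dimension $195$, whereas $5\cdot 40=200$. We do not know whether the general
    members of these two families are smoothable.
\end{remark}

\begin{remark}
    We do not know whether the closure of $\LL$ is an irreducible component of
    $\HH_{138}$, or whether the general member of $\LL^{gr}$ is smoothable. By
    Proposition~\ref{prop:tangent}, a component of $\HH_d$ that is too small to
    be detected by a parameter count must be generically nonreduced. We do not
    know whether such components exist.
\end{remark}

\end{document}
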